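\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\numberwithin{figure}{section}

\DeclareMathOperator{\Mod}{Mod}

\title[Three generators of fixed finite order]{A short proof that three elements of fixed finite order generate the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanier proved that in large genus the mapping class group has a generating set of three elements of order $k$ when $k \geq 6$, and of four when $k=5$. We give a short proof that treats all of these orders at once. It produces three generators for $k=5$ as well, and it applies whenever the genus is at least $(k-1)(k-3)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of Lanier's theorem on generators of fixed finite order for $\Mod(S_g)$. Here $S_g$ is the closed, connected, oriented surface of genus $g$, and $\Mod(S_g)$ is the group of isotopy classes of its orientation-preserving homeomorphisms.

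\begin{theorem}
\label{thm:intro}
If $k \geq 5$ and $g \geq (k-1)(k-3)$, then $\Mod(S_g)$ is generated by three conjugate elements of order $k$.
\end{theorem}

Lanier \cite[Theorem~1.1]{Lanier} obtained three generators of order $k$ for $k \geq 6$ and $g \geq (k-1)^2+1$, and four generators of order $5$ for $g \geq 8$. Both statements follow from Theorem~\ref{thm:intro}, the second by adding a redundant generator. The case $k=5$ also answers the part of \cite[Question~3]{Lanier} that asks for three generators of order $5$. We deduce Theorem~\ref{thm:intro} from the more precise Theorem~\ref{thm:main}, which likewise contains Lanier's more precise result \cite[Theorem~4.1]{Lanier}.

Lanier's generators have two jobs. They must put the Humphries curves into one orbit, and they must move pairs of curves in a lantern so that a Dehn twist can be written as a word. Doing both with three elements takes explicit embeddings of lanterns in symmetric surfaces, with separate treatments of $k=6$, $k=7$, and $k \geq 8$. We show that the second job can be dropped: it is enough that two generators carry some one curve to the same disjoint curve. The first job is then done by a single pattern of overlapping chains. Apart from elementary surface topology, we use only Humphries' generating set and the fact that $\Mod(S_g)$ is perfect.

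\subsection*{Outline of the paper}
Section~\ref{sec:rotation} supplies elements of order $k$ that move curves two steps along prescribed chains. Section~\ref{sec:twist} shows that a Dehn twist in a generating set can sometimes be traded for a conjugate of another generator. In Section~\ref{sec:main} we choose the chains and prove the theorems. Section~\ref{sec:questions} records what the method leaves open.

\subsection*{Background and prior results}
Luo \cite{Luo} and Brendle and Farb \cite{BF} used the lantern relation to generate $\Mod(S_g)$ by involutions, and Korkmaz \cite{Korkmaz3} showed that three involutions suffice for $g \geq 8$. Monden \cite{Monden} found three generators of order $3$ and four of order $4$ for $g \geq 3$. When the order may grow with the genus, two generators are enough: Korkmaz \cite{Korkmaz2} achieved order $4g+2$, and Yildiz \cite{Yildiz} achieved order $g$ for $g \geq 6$. Le\'sniak and Szepietowski \cite{LS} proved an analogue of Lanier's theorem for nonorientable surfaces. See \cite{APY} for a survey.

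Several ideas below are borrowed. From Lanier we take the plan of sweeping out the Humphries curves by conjugates of one rotation that shifts chains. Our rotations repackage those of \cite[Section~2]{Lanier}, whose existence is credited there to Tucker. The bound $(k-1)(k-3)$ for their existence appears in the same section, and our overlapping chains resemble the overlapping cycles used for permutation groups in \cite[Section~6]{Lanier}. Conjugating one generator by a Dehn twist to get another is a device used in \cite{Korkmaz2} and \cite{Lanier}. Finally, the identity $[T_c,f]=T_cT_{f(c)}^{-1}$, combined with perfectness, underlies the normal generation criteria of Harvey and Korkmaz \cite{HK} and of Lanier and Margalit \cite{LM}. Those criteria concern all conjugates of $f$. What we add is Lemma~\ref{lem:trade}, in which a subgroup with three generators is seen to be normal already, and the arrangement of chains that allows us to apply it.

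\section{Constructing elements of order $k$ that advance chains}
\label{sec:rotation}

All curves are simple, closed, and unoriented. Equations involving mapping classes and curves are understood up to isotopy. A sequence of curves $(c_1,\dots,c_\ell)$ is a \textit{chain} of length $\ell$ if $c_i$ and $c_{i+1}$ cross transversely at a single point and there are no other intersections. The chain is \textit{even} if $\ell$ is even. A mapping class \textit{advances} the chain if it takes $c_i$ to $c_{i+2}$ for $1 \leq i \leq \ell-2$.

We need the following case of the change of coordinates principle \cite[Section~1.3]{Primer}. \textit{Given two lists of pairwise disjoint even chains in $S_g$ with matching lengths, some mapping class takes the first list to the second, curve by curve.} Indeed, a regular neighborhood of a chain of length $2m$ is a standard plumbing of annuli, with genus $m$ and one boundary circle. Since each neighborhood has connected boundary, removing the neighborhoods of the chains in either list leaves a connected surface. The two remaining surfaces have the same Euler characteristic and the same number of boundary circles, so an orientation-preserving identification of the neighborhoods extends over $S_g$.

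\begin{lemma}
\label{lem:rotation}
Let $k \geq 3$, $n \geq 1$, and $n(k-1) \leq g \leq nk+1$. There is an element $r \in \Mod(S_g)$ of order $k$ with the following property: given $n$ pairwise disjoint even chains, each of length at most $2k-2$, some conjugate of $r$ advances all of them.
\end{lemma}

\begin{proof}
Let $X$ be the compact Riemann surface of $y^2=x^{2k}-1$. It is the double cover of the sphere branched over the $2k$th roots of unity, and it has genus $k-1$. Let $\zeta=e^{2\pi i/k}$ and $\rho(x,y)=(\zeta x,y)$. The branch points cut the unit circle into $2k$ arcs. Their preimages, in counterclockwise order, are curves $z_1,\dots,z_{2k}$. With subscripts mod $2k$, the curve $z_j$ crosses each of $z_{j-1}$ and $z_{j+1}$ once and misses the others, and $\rho(z_j)=z_{j+2}$.

The map $\rho$ fixes the two points over $0$, where it multiplies the local coordinate $x$ by $\zeta$. Call these fixed points \textit{positive}. It also fixes the two points over $\infty$, since they are distinguished by the invariant function $y/x^k$. There it multiplies the local coordinate $1/x$ by $\zeta^{-1}$. Call these fixed points \textit{negative}.

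Now let $\rho$ act on $n$ disjoint copies of $X$, which have $2n$ fixed points of each sign in total. If we delete small invariant disks about a positive and a negative fixed point, we can glue the two new boundary circles by an orientation-reversing map that commutes with $\rho$. This yields an oriented surface on which $\rho$ still acts, and it does not disturb the curves $z_j$. Use $n-1$ such gluings to join the copies into a connected surface of genus $n(k-1)$. There remain $n+1$ fixed points of each sign, and each further gluing raises the genus by one. We can therefore reach any genus $g$ from $n(k-1)$ to $nk+1$.

Let $r$ be the resulting mapping class. Then $r^k=1$. For $0<j<k$ the curve $r^j(z_1)=z_{2j+1}$ misses $z_2$ or $z_{2k}$, while $z_1$ crosses each of these once. Thus $r$ has order exactly $k$.

Finally, $r$ advances the chain $(z_1,\dots,z_{2k-2})$ in each of the $n$ copies of $X$. By change of coordinates, some mapping class $\phi$ takes the $n$ given chains to initial segments of these $n$ chains. Then $\phi^{-1}r\phi$ advances the given chains.
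\end{proof}

\section{Trading a Dehn twist for a conjugate}
\label{sec:twist}

Let $T_c$ denote the Dehn twist about $c$. Twists about disjoint curves commute, and $fT_cf^{-1}=T_{f(c)}$ for every $f \in \Mod(S_g)$. We quote two classical results; see also \cite[Theorems~4.14 and~5.2]{Primer}.

\begin{theorem*}[Humphries \cite{Humphries}]
For $g \geq 2$ there are a chain $(a_1,b_1,a_2,b_2,\dots,a_g,b_g)$ in $S_g$ and a curve $d$, crossing $b_2$ once and missing the rest of the chain, such that the Dehn twists about these $2g+1$ curves generate $\Mod(S_g)$.
\end{theorem*}

\begin{theorem*}[Powell \cite{Powell}]
For $g \geq 3$ the group $\Mod(S_g)$ is perfect; that is, it has no nontrivial abelian quotient.
\end{theorem*}

We call the $a_i$, the $b_i$, and $d$ the \textit{Humphries curves}. The second theorem follows quickly from the first. Twists about nonseparating curves are all conjugate, so they have a common image $\tau$ that generates any abelian quotient, and a lantern relation among seven such twists gives $\tau^4=\tau^3$.

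\begin{lemma}
\label{lem:trade}
Let $g \geq 3$. Suppose that $f_1,\dots,f_m \in \Mod(S_g)$ all take a curve $c$ to the same curve $c'$, which is disjoint from $c$. Suppose also that the orbit of $c$ under $\langle f_1,\dots,f_m\rangle$ contains every Humphries curve. Then $f_1,\dots,f_m$ and $T_cf_1T_c^{-1}$ generate $\Mod(S_g)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate, and let $u=T_cT_{c'}^{-1}$. Because $f_i(c)=c'$ and the curves $c$ and $c'$ are disjoint, we have
\[
T_cf_iT_c^{-1}=uf_i \quad (1 \leq i \leq m), \qquad\qquad T_cuT_c^{-1}=u.
\]
The first identity shows that $H=\langle f_1,\dots,f_m,u\rangle$, and then the two together show that $T_cHT_c^{-1}=H$.

The group $\langle H,T_c\rangle$ contains the twist about every curve in the $H$-orbit of $c$, so it is $\Mod(S_g)$ by Humphries' theorem. Hence $H$ is normal in $\Mod(S_g)$, and the quotient is cyclic, generated by the image of $T_c$. Since $\Mod(S_g)$ is perfect, this quotient is trivial.
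\end{proof}

\section{Generating $\Mod(S_g)$ with three elements of order $k$}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $k \geq 5$, $n \geq 1$, and $n(k-1) \leq g \leq nk+1$.
\begin{enumerate}
\item If $g \neq k+1$, then $\Mod(S_g)$ is generated by three conjugate elements of order $k$.
\item If $g=k+1$, then $\Mod(S_g)$ is generated by four conjugate elements of order $k$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:intro}, take $n=\lfloor g/(k-1)\rfloor$. Then $n \geq k-3$, so
\[
n(k-1) \leq g \leq n(k-1)+k-2 \leq nk+1.
\]
Also $g \geq 2(k-1)>k+1$, so part (1) applies.

Part (2) is included only in order to recover all of \cite[Theorem~4.1]{Lanier}. The genera considered there are those of the form $ak+b(k-1)$ or $ak+1$, which are exactly the genera above. Three generators are obtained there only for genera of the first form, and $k+1$ is not of that form.

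\begin{proof}[Proof of part (1)]
Note that $g \geq 4$. We first close up the Humphries chain with a curve $w$ that crosses each of $b_g$ and $a_1$ once and misses the other $a_i$ and $b_i$. It is allowed to meet $d$. To find $w$, take a regular neighborhood of the chain; its complement is a disk. Choose two short arcs spanning the neighborhood, one across $b_g$ and one across $a_1$. Whatever the cyclic order of their four endpoints, there are two disjoint arcs in the disk that join the ends of the first arc to the ends of the second. The four arcs together form $w$.

Next we choose integers $2=p_0<p_1<\dots<p_{2n-1}=g$ whose consecutive differences are at most $k-2$. If $n=1$ there is nothing to choose, and the condition holds because $g \leq k$. If $n \geq 2$ we require in addition that the $2n-1$ differences be at least
\[
3,\ 2,\ 2,\ \dots,\ 2,\ 1,
\]
respectively. These lower bounds are at most $k-2$, and their sum is $4n-2$. By raising the differences one unit at a time we can make their sum equal to $g-2$, since
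\[
4n-2 \ \leq\ g-2 \ \leq\ nk-2+(n-1)(k-4) \ =\ (2n-1)(k-2).
\]

Define $2n$ chains as follows; Figure~\ref{fig:chains} shows an example.
\begin{align*}
C_0 &= (b_g,\,w,\,a_1,\,b_1,\,a_2,\,b_2,\,a_3,\,b_3),\\
C_1 &= (d,\,b_2,\,a_3,\,b_3,\,\dots,\,a_{p_1},\,b_{p_1}),\\
C_j &= (a_{p_{j-1}},\,b_{p_{j-1}},\,\dots,\,a_{p_j},\,b_{p_j}) \qquad (2 \leq j \leq 2n-1).
\end{align*}
The length of $C_0$ is $8$, and the length of every other $C_j$ is $2(p_j-p_{j-1}+1)$. So all of them are even chains of length at most $2k-2$.

Two chains $C_i$ and $C_j$ with $i \geq 1$ and $j \geq i+2$ are disjoint, because $p_{j-1} \geq p_i+2$. Also, $C_0$ is disjoint from $C_2,C_4,\dots,C_{2n-2}$, because the curves in the latter chains have subscripts between $p_1 \geq 5$ and $p_{2n-2} \leq g-1$. Lemma~\ref{lem:rotation} therefore gives conjugate elements $f$ and $h$ of order $k$ such that
\[
f \text{ advances } C_1,C_3,\dots,C_{2n-1}, \qquad\qquad h \text{ advances } C_0,C_2,\dots,C_{2n-2}.
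\]

For each $i$ with $1 \leq i<g$, the curves $a_i,b_i,a_{i+1},b_{i+1}$ are consecutive in one of the chains: in $C_0$ if $i \leq 2$, and otherwise in the chain $C_j$ with $p_{j-1} \leq i<p_j$. Moreover $h(b_g)=a_1$ and $f(d)=a_3$. Thus each arrow in
\[
b_1 \to b_2 \to \dots \to b_g \to a_1 \to a_2 \to \dots \to a_g, \qquad\qquad d \to a_3
\]
is realized by $f$ or by $h$, and all Humphries curves lie in the orbit of $b_2$ under $\langle f,h\rangle$. Finally, $C_0$ and $C_1$ both contain the segment $(b_2,a_3,b_3)$, so $f(b_2)=h(b_2)=b_3$. This curve is disjoint from $b_2$. By Lemma~\ref{lem:trade}, the elements $f$, $h$, and $T_{b_2}fT_{b_2}^{-1}$ generate $\Mod(S_g)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.75cm]
\draw (-1,0)--(16,0);
\draw (4,0)--(3,-0.7);
\foreach \x in {-1,...,16} {\fill (\x,0) circle (2pt);}
\fill (3,-0.7) circle (2pt);
\node[left] at (3,-0.7) {$d$};
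\node[above] at (-1,0) {$b_8$};
\node[above] at (0,0.08) {$w$};
\foreach \m in {1,...,8} {
  \node[above] at (2*\m-1,0) {$a_{\m}$};
  \node[above] at (2*\m,0) {$b_{\m}$};
}
\draw[thick,|-|] (-1,1.1)--node[above]{$C_0$}(6,1.1);
\draw[thick,|-|] (9,1.1)--node[above]{$C_2$}(14,1.1);
\draw[thick,|-|] (3,-1.3)--node[below]{$C_1$}(10,-1.3);
\draw[thick,|-|] (13,-1.3)--node[below]{$C_3$}(16,-1.3);
\node at (-1.9,1.1) {$h$};
\node at (-1.9,-1.3) {$f$};
\end{tikzpicture}
\caption{The chains for $k=5$, $g=8$, and $(p_0,p_1,p_2,p_3)=(2,5,7,8)$. Vertices are curves, edges are crossings that occur within a chain, and $b_8$ is drawn twice.}
\label{fig:chains}
\end{figure}

\begin{proof}[Proof of part (2)]
Here $g=k+1 \geq 6$. By Lemma~\ref{lem:rotation} with $n=1$, there are conjugate elements $h$ and $f$ of order $k$ that advance, respectively, $C_0$ and the chain $(d,b_2,a_3,b_3,\dots,a_{g-1},b_{g-1})$ of length $2k-2$. Under $\langle f,h\rangle$, the curves $b_1,\dots,b_{g-1}$ lie in one orbit, and so do the curves $b_g,a_1,\dots,a_{g-1},d$.

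Each of $(b_g,a_1,a_2,a_3)$ and $(b_2,b_3,a_g,a_1)$ is a quadruple of disjoint curves. Each has connected complement, since the whole Humphries chain does. By the classification of surfaces, some mapping class takes the first quadruple to the second. As $h$ acts by $b_g \to a_1 \to a_2 \to a_3$, some conjugate $e$ of $h$ acts by $b_2 \to b_3 \to a_g \to a_1$. Now all Humphries curves lie in one orbit under $\langle f,h,e\rangle$, and $f(b_2)=h(b_2)=e(b_2)=b_3$. By Lemma~\ref{lem:trade}, the elements $f$, $h$, $e$, and $T_{b_2}fT_{b_2}^{-1}$ generate $\Mod(S_g)$.
\end{proof}

\section{Further questions}
\label{sec:questions}

Our construction spends two generators on the orbit and one on the trade in Lemma~\ref{lem:trade}. It also needs $k \geq 5$, since $C_0$ has length $8$. So it does not settle the remaining parts of \cite[Question~3]{Lanier}.

\begin{question}[Lanier]
Fix $k \geq 3$. Do two elements of order $k$ suffice to generate $\Mod(S_g)$ once $g$ is large? When $k=4$, do three suffice?
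\end{question}

Applying Lemma~\ref{lem:trade} with $m=1$ would give two generators, and its proof uses the orbit hypothesis only to know that $T_c$ and the $f_i$ together generate $\Mod(S_g)$. It would therefore be enough to answer the following question affirmatively.

\begin{question}
For fixed $k$ and large $g$, are there an element $f$ of order $k$ and a curve $c$ disjoint from $f(c)$ such that $f$ and $T_c$ generate $\Mod(S_g)$?
\end{question}

The answer to this second question is no. If $f$ and $T_c$ generate $\Mod(S_g)$, then the $k$ twists $T_{f^j(c)}$ generate a normal subgroup with cyclic quotient, and hence generate the whole group. But when $k<2g$ these twists all fix a common nonzero class in $H_1(S_g;\mathbb{Q})$. A generating pair of fixed order in large genus, if one exists, must therefore have a form other than $\{f,\,T_cfT_c^{-1}\}$.

\end{document}
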